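\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{On the zeros of the Hahn-Exton $q$-Bessel function:\\
a short proof by sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Bessel function of order $\nu>-1$ has only real zeros. Its
positive zeros are simple, there are infinitely many of them, and they
interlace with those of the Bessel function of order $\nu+1$.
H.T. Koelink and R.F. Swarttouw
\cite[Corollary 3.2, Theorems 3.4 and 3.7]{KS} proved the same four
statements for the Hahn-Exton $q$-Bessel function. We give a short
proof of their result for all $0<q<1$ and $\nu>-1$.

The proof in \cite{KS} evaluates a $q$-integral of Lommel type to get
reality, and passes to its confluent case to get simplicity. A second
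order $q$-difference equation then supplies infinitely many zeros, and
several contiguous relations lead to the interlacing.
F. \v{S}tampach and P. \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} later
approached the zeros through the spectral theory of an unbounded
Jacobi matrix.

In section 2 we write the function as a limit of polynomials that
satisfy a single recurrence, a form of the $q$-Pascal rule. In
section 3 we read off from this recurrence where the polynomials
change sign, and we let the degree tend to infinity. Ordinarily such a
limit yields only reality, because zeros may merge or escape to
infinity. Here consecutive zeros have ratio less than $q$, and the
$k$-th zero is less than $q^{-k}$, so neither can happen. All four
statements therefore come from one induction. No $q$-integration,
orthogonality, second order equation or operator theory is needed, and
the only tools are the intermediate value theorem and Hurwitz's
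theorem. Unlike \cite{KS}, we do not obtain the Fourier-Bessel
orthogonality relations along the way.

The ingredients have a history. Approximation by polynomials is
A. Hurwitz's method \cite{Hu} for the zeros of the Bessel function.
Our polynomials are the little $q$-Laguerre polynomials, and the limit
is a case of one given by T.H. Koornwinder and R.F. Swarttouw
\cite{KoS}. Separation and interlacing of their zeros are known, even
for the little $q$-Jacobi polynomials; A. Mart\'{\i}nez-Finkelshtein,
R. Morales and D. Perales \cite{MMP} prove this starting from
orthogonality. Lemma 3.1 is a variant of the difference analogues of
the theorems of Rolle and Hermite-Poulain, cf. M. Lamprecht \cite{La}
and P. Br\"and\'en, I. Krasikov and B. Shapiro \cite{BKS}. That such
separation forces simple zeros in the limit is observed by
D.K. Dimitrov and B. Shapiro \cite[\S3]{DS}. Our contribution is to
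combine these ideas into a proof of the full result, strict interlacing
included, from one identity. We prove everything that we use, apart
from the two classical tools named above.

\section{The Hahn-Exton $q$-Bessel function as a limit of polynomials}

Throughout, $0<q<1$ and $\nu>-1$. We write
\[
(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)\quad(0\le k\le\infty),\qquad
\qbin{n}{k}=\frac{(q^{n-k+1};q)_k}{(q;q)_k}\quad(0\le k\le n),
\]
and $\qbin{n}{k}=0$ for other integers $k$. The Hahn-Exton $q$-Bessel
function is
\begin{equation}\label{def}
J_\nu(x;q)=\frac{x^\nu f_\nu(x^2)}{(q;q)_\infty},\qquad
f_\nu(z)=\sum_{k=0}^\infty(-1)^kq^{k(k+1)/2}\,
\frac{(q^{\nu+k+1};q)_\infty}{(q;q)_k}\,z^k .
\end{equation}
The function $f_\nu$ is entire and $f_\nu(0)>0$. The results in
\cite[\S3]{KS} are stated for $J_\nu(x;q^2)$, which only renames the
base.

Consider the polynomials
\begin{equation}\label{pol}
p_n^\nu(z)=\sum_{k=0}^n(-1)^kq^{k(k+1)/2}\qbin{n}{k}
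(q^{\nu+k+1};q)_{n-k}\,z^k
\end{equation}
of degree $n\ge0$. As $n\to\infty$, the coefficient of $z^k$ tends to
the one in (\ref{def}), and its modulus never exceeds
$q^{k(k+1)/2}/(q;q)_k$. By dominated convergence,
\begin{equation}\label{lim}
p_n^\nu\longrightarrow f_\nu\quad
\mbox{uniformly on compact subsets of }\mathbb C .
\end{equation}

The one identity we need is
\begin{equation}\label{rec}
p_{n+1}^\nu(z)=(1-q^{n+1}z)\,p_n^{\nu+1}(z)-q^{\nu+1}p_n^{\nu+1}(qz),
\end{equation}
known as the backward shift relation, cf. \cite[\S14.20]{KLS}. To check
it, take the coefficients of $z^k$, $0\le k\le n+1$, in
\[
p_{n+1}^\nu(z),\qquad p_n^{\nu+1}(z)-q^{\nu+1}p_n^{\nu+1}(qz),\qquad
-q^{n+1}z\,p_n^{\nu+1}(z).
\]
After division by $(-1)^kq^{k(k+1)/2}(q^{\nu+k+1};q)_{n+1-k}$ they are,
in this order, the three terms of the $q$-Pascal rule
\[
\qbin{n+1}{k}=\qbin{n}{k}+q^{n+1-k}\qbin{n}{k-1}.
\]
This proves (\ref{rec}). Letting $n\to\infty$ in it gives
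\begin{equation}\label{reclim}
f_\nu(z)=f_{\nu+1}(z)-q^{\nu+1}f_{\nu+1}(qz).
\end{equation}

We use Hurwitz's theorem in the following form. If entire functions
$p_n$ converge to $f$ uniformly on compact sets, and $f$ has no zero
on the boundary of a disc, then for large $n$ the functions $p_n$ and
$f$ have equally many zeros in that disc, counted with multiplicity.

\section{On the zeros of the polynomials and of their limit}

The idea is to evaluate the right hand side of (\ref{rec}) at the
points where one of its two terms vanishes.

\medskip

{\bf Lemma 3.1.} {\sl Let $0<c<1$, $x_0=0$ and $x_{k-1}<qx_k$ for
$1\le k\le n+1$. Put $h(z)=\prod_{k=1}^n(1-z/x_k)$. Then
\[
H(z)=(1-z/x_{n+1})\,h(z)-c\,h(qz)
\]
has one simple zero in each interval $(q^{-1}x_{k-1},x_k)$,
$1\le k\le n+1$, and no other zeros.}

\medskip

{\bf Proof:} On $I_k=(x_{k-1},x_k)$ both $h(z)$ and
$(1-z/x_{n+1})h(z)$ have sign $(-1)^{k-1}$. At $z=x_k$ the first term
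of $H$ vanishes and $qz\in I_k$, so $H$ has sign $(-1)^k$. At
$z=q^{-1}x_{k-1}$, with $k\ge2$, the second term vanishes and
$z\in I_k$, so $H$ has sign $(-1)^{k-1}$. This sign is also correct for
$k=1$, since $H(0)=1-c$. Thus $H$, which has degree $n+1$, changes sign
in each of $n+1$ disjoint intervals. $\Box$

\medskip

{\bf Proposition 3.2.} {\sl The polynomial $p_n^\nu$ has $n$ positive
zeros $z_{1,n}^\nu<\dots<z_{n,n}^\nu$. With the conventions
$z_{0,n}^\nu=0$ and $z_{n+1,n}^\nu=q^{-n-1}$ we have, for
$1\le k\le n+1$,}
\begin{gather}
z_{k-1,n}^\nu<q\,z_{k,n}^\nu,\label{sep}\\
q^{-1}z_{k-1,n}^{\nu+1}<z_{k,n+1}^\nu<z_{k,n}^{\nu+1}.\label{int}
\end{gather}

{\bf Proof:} We prove the first assertion and (\ref{sep}) by induction
on $n$, for all $\nu>-1$ at once. For $n=0$, (\ref{sep}) reads $0<1$.
Given the case $n$, apply Lemma 3.1 with $x_k=z_{k,n}^{\nu+1}$ and
$c=q^{\nu+1}$. By (\ref{rec}), $H$ is a non-zero multiple of
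$p_{n+1}^\nu$. Hence the zeros $y_1,\dots,y_{n+1}$ of $p_{n+1}^\nu$
satisfy $q^{-1}x_{k-1}<y_k<x_k$, which is (\ref{int}). In particular,
\[
0<y_1,\qquad y_k<x_k<qy_{k+1}\quad(1\le k\le n),\qquad
y_{n+1}<q^{-n-1},
\]
which gives (\ref{sep}) for $n+1$. $\Box$

\medskip

It remains to pass to the limit.

\medskip

{\bf Theorem 3.3.} {\sl For $\nu>-1$ all zeros of $J_\nu(\cdot\,;q)$
are real. The non-zero ones are simple and have the form $\pm j_k^\nu$,
where $0<j_1^\nu<j_2^\nu<\cdots$ is an infinite sequence.}

\medskip

{\bf Proof:} Iterating (\ref{sep}) gives $0<z_{k,n}^\nu<q^{-k}$ for
$1\le k\le n$. Fix $k$, and choose $R>q^{-k}$ such that $f_\nu$ has no
zero on $|z|=R$. Apply Hurwitz's theorem to (\ref{lim}), on the disc
$|z|<R$ and on small discs around the zeros of $f_\nu$ inside it. It
shows that the zeros of $p_n^\nu$ in $|z|<R$ converge, with
multiplicity, to those of $f_\nu$. For $n\ge k$ they include
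$z_{1,n}^\nu,\dots,z_{k,n}^\nu$. Since $k$ is arbitrary, all the limits
\[
z_k^\nu=\lim_{n\to\infty}z_{k,n}^\nu,\qquad k=1,2,\dots,
\]
exist, and they list the zeros of $f_\nu$ with multiplicity. They are
positive because $f_\nu(0)\ne0$, and they are distinct because
(\ref{sep}) gives $z_k^\nu\le qz_{k+1}^\nu$. By (\ref{def}) the theorem
holds with $j_k^\nu=\sqrt{z_k^\nu}$. $\Box$

\medskip

{\bf Theorem 3.4.} {\sl For $\nu>-1$ we have}
\[
0<j_1^\nu<j_1^{\nu+1}<j_2^\nu<j_2^{\nu+1}<j_3^\nu<\cdots .
\]

{\bf Proof:} Put $z_0^\nu=0$. In the limit (\ref{int}) becomes
\begin{equation}\label{intlim}
q^{-1}z_{k-1}^{\nu+1}\le z_k^\nu\le z_k^{\nu+1},\qquad
k\ge1,\ \nu>-1 .
\end{equation}
As $q<1$, we only have to exclude equality on the right. Suppose that
$z_k^\nu=z_k^{\nu+1}=z$, with $k$ minimal over all $\nu>-1$. By
(\ref{reclim}), $qz$ is a zero of $f_{\nu+1}$, and it is smaller than
$z_k^{\nu+1}$. So $k\ge2$ and $qz\le z_{k-1}^{\nu+1}$. Together with
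(\ref{intlim}) for the order $\nu+1$ this gives
\[
qz\le z_{k-1}^{\nu+1}\le z_{k-1}^{\nu+2}\le qz_k^{\nu+1}=qz .
\]
Hence $z_{k-1}^{\nu+1}=z_{k-1}^{\nu+2}$, contrary to the minimality of
$k$. $\Box$

\medskip

This completes the proof of the four statements. We close with two
by-products. First, $z_k^\nu<z_k^{\nu+1}\le q^{-k}$ and (\ref{intlim})
give
\[
j_k^\nu<q^{-k/2},\qquad j_k^{\nu+1}\le q^{1/2}j_{k+1}^\nu .
\]
In base $q^2$ the first zero is therefore less than $q^{-1}$, to be
compared with the bound $q^{-1}\sqrt{1+q^{2\nu}}$ in \cite{KS}. For
two-sided bounds see L.D. Abreu, J. Bustoz and J.L. Cardoso \cite{ABC}.

Second, another choice of $c$ in Lemma 3.1 recovers the result
\cite[Proposition 3.9]{KS} on the $q$-derivative, which in our base
reads as follows.

\medskip

{\bf Proposition 3.5.} {\sl For $\nu>0$, every non-zero zero of
$J_\nu(x;q)-J_\nu(q^{1/2}x;q)$ is real and simple.}

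\medskip

{\bf Proof:} This function equals $x^\nu g(x^2)/(q;q)_\infty$, where
$g(z)=f_\nu(z)-cf_\nu(qz)$ and $c=q^{\nu/2}<1$. We have $g(0)\ne0$, and
$g$ is the limit of $(1-q^{n+1}z)p_n^\nu(z)-cp_n^\nu(qz)$, uniformly on
compact sets. By Lemma 3.1 with $x_k=z_{k,n}^\nu$, the zeros $y_k$ of
this polynomial satisfy $0<y_k<q^{-k}$ and $y_k<qy_{k+1}$. Now argue as
in the proof of Theorem 3.3. $\Box$

\end{document}
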